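# Crossing wires: a short proof of the Fittouhi–Joseph theorem on the nilfibre in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a parabolic subgroup $P\subset GL_n(\mathbb C)$ act on its nilradical. Fittouhi and Joseph constructed a Weierstrass section $e+V$ for this action. They identified the component of the nilfibre through $e$ as $\overline{B.\mathfrak u}$ for an explicit subalgebra $\mathfrak u$, and showed that this component need not contain a dense $P$-orbit. We give short, self-contained proofs of these results, including the determination of the invariant ring. The combinatorics reduces to one observation about a wiring diagram and one count of boxes.

## 1. The results

### Notation

Fix a composition $(c_1,\dots,c_k)$ of $n$. Let $P\subset GL_n(\mathbb C)$ be the corresponding block upper triangular group, $P'$ its derived group, and $B$ the upper triangular group. Groups act by conjugation, so nothing changes if we use $SL_n$ instead. Let $\mathfrak n$ be the space of strictly upper triangular matrices, and let $E_{ab}$ denote the matrix units.

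Draw columns of boxes $C_1,\dots,C_k$ of heights $c_1,\dots,c_k$, aligned at the top. Number the boxes $1,\dots,n$ down each column in turn, from left to right. The nilradical of $\operatorname{Lie}P$ is
$$\mathfrak m=\operatorname{span}\{E_{ab}: a\text{ lies strictly to the left of }b\}.$$
The *nilfibre* $\mathscr N\subset\mathfrak m$ is the zero set of the elements of $\mathbb C[\mathfrak m]^{P'}$ without constant term. An affine subspace $e+V\subset\mathfrak m$ is a *Weierstrass section* if restriction $\mathbb C[\mathfrak m]^{P'}\to\mathbb C[e+V]$ is an isomorphism.

A *pair of height $s$* is $p=(C_i,C_j)$, where $i<j$, $c_i=c_j=s$, and no column between them has height $s$. Put $W_p=C_i\cup\dots\cup C_j$. Let $g$ be the number of pairs.

### The subalgebra $\mathfrak u$

Let $p=(C_i,C_j)$ be a pair of height $s$, and let $z_p$ be the bottom box of $C_j$. The *moving boxes* of $p$ are $z_p$ and the boxes of $W_p$ below row $s$. Move each of them to the nearest column strictly to its left whose original height is at least $s$. All of them stay within the columns $i,\dots,j$. Define
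$$\mathfrak u_p=\operatorname{span}\{E_{ab}: a\text{ is strictly left of }b\text{ both before and after the move}\},\qquad \mathfrak u=\mathfrak m\cap\bigcap_p\mathfrak u_p .$$
These are subalgebras of $\mathfrak m$, since the defining relation is transitive.

### The section $e+V$

Run a horizontal wire along every row, including the empty rows below the diagram. **For each pair $p=(C_i,C_j)$ of height $s$, cross the wires in rows $s$ and $s+1$ just before $C_j$.**

Every box $a$ lies on exactly one wire. Let $\sigma(a)$ be the next box to the right on that wire, if there is one. At the crossing of $p$, the ascending wire enters $z_p$. Let $y_p$ be the last box before the crossing on the descending wire; it exists by $(\ast)$ in Section 3. Put
$$e=\sum_a E_{a,\sigma(a)},\qquad v_p=E_{y_p,z_p},\qquad V=\bigoplus_p\mathbb Cv_p .$$
For example, the composition $(2,1,1,2)$ gives

```
[1]---[3]---\ /---[4]---------[5]
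             X
[2]---------/ \---------\ /---[6]
                         X
------------------------/ \------
```

Here $e=E_{13}+E_{24}+E_{45}$ and $V=\mathbb CE_{34}\oplus\mathbb CE_{36}$.

Section 6 checks that $\mathfrak u$, $e$ and $V$ are exactly the objects of [FJ2].

**Theorem A.**

1. *The algebra $\mathbb C[\mathfrak m]^{P'}$ is freely generated by homogeneous polynomials $f_p$, one for each pair, with $f_p(e+\sum_q t_qv_q)=\pm t_p$. In particular, $e+V$ is a Weierstrass section.*
2. *We have $e\in\mathfrak u\subset\mathscr N$.*
3. *The point $e$ is a smooth point of $\mathscr N$. The unique irreducible component of $\mathscr N$ through $e$ is $\mathscr C=\overline{B.\mathfrak u}$, and $\dim\mathscr C=\dim\mathfrak m-g$.*

**Theorem B.** *For the composition $(2,1,1,2,1,1,2,1)$, the component $\mathscr C$ has no dense $P$-orbit and is not the closure of an orbital variety.*

### Previous work

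The generators $f_p$ were proposed by Benlolo and Sanderson [BS]. They were shown to generate in [JM], and again in [FJ1], which also gave the first Weierstrass section.

Theorems A and B are the main results of Fittouhi and Joseph [FJ2, 5.4.12, 6.9.2, 6.9.7, 6.9.8, 6.10.7, 6.10.9], with smoothness at $e$ made explicit. Their composition tableau [FJ4] gives the simplest earlier proof I know that $e+V$ is a Weierstrass section. That paper quotes the generators and the description of $\mathscr C$ from the earlier ones.

The component tableaux of [FJ5] and the reverse tableaux of [FJ6, F] give other components by more elaborate constructions, and the preprint [F] presents a proof that all components arise this way. We do not treat those other components.

### What is new

The contribution is the proof. The wiring diagram is a reformulation of the composition tableau in which strings are continued through the boxes, rather than stopped at them. Its advantage is the following link between $e$ and $\mathfrak u$:

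> The moving boxes of $(C_i,C_j)$ are exactly the boxes of $C_i\cup\dots\cup C_j$ missed by the wires through $C_i$.

Each pair can therefore be treated separately, with no induction on the rows or columns of the diagram.

| Step | Earlier proof | Here |
|---|---|---|
| The $f_p$ generate | quoted from [JM, FJ1] | a character computation |
| $f_p$ vanishes on $\mathfrak u$ | induction and factorisation [FJ2, 1.10, 2.6] | a count of boxes |
| $f_p$ is linear on $e+V$ | gating [FJ2, 5.4], or [FJ4, §5] | Lemma 2 |
| Position of $e$ relative to $\mathfrak u$ | case analysis [FJ2, 6.5–6.9.6] | Lemma 3 |
| $\overline{B.\mathfrak u}$ is a whole component | induction and projective intersection [FJ2, 6.9.4, 6.9.8] | the Jacobian criterion |
| No dense orbit | VS quadruplets [FJ2, 6.10], [FJ3] | one rational invariant |

Several ideas are borrowed. Reading monomials as disjoint paths comes from [FJ1]. Counting boxes against the degree of an invariant also occurs in [FJ6, F]. The commutator argument in Section 4 is that of [FJ2, 6.9.7]. The representative $x_0$ of Richardson's dense orbit is from [BHRR].

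Besides basic algebraic geometry, Theorem A uses two classical facts. One is the Lindström–Gessel–Viennot lemma, stated in Section 2. The other is that a nilpotent matrix of Jordan type $\lambda$ has a centraliser of dimension $\sum_r(\lambda_r^*)^2$ in $GL_n$, where $\lambda^*$ is the conjugate partition.

## 2. The semi-invariants

In Sections 2 and 3, fix a pair $p=(C_i,C_j)$ of height $s$.

A *path* is a nonempty sequence of boxes of $W_p$, each strictly to the left of the next. A *family* is a set of $s$ disjoint paths. Its *weight* at $x\in\mathfrak m$ is the product of the entries $x_{ab}$ over all its steps $a\to b$, times the sign of the permutation matching its initial boxes to its final boxes.

A path meets each column at most once. So a family covers at most
$$N=\sum_{r=i}^j\min(s,c_r)\tag{1}$$
boxes. Call the family *full* if it covers $N$ boxes. A full family covers $C_i$ and $C_j$, so it runs from $C_i$ to $C_j$. Define
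$$f_p(x)=\text{the sum of the weights of all full families}.$$
This is homogeneous of degree $N-s>0$.

For $h\in P$ with diagonal blocks $h_1,\dots,h_k$, put $\chi_p(h)=\det h_i/\det h_j$.

**Lemma 1.** *(i) $f_p(hxh^{-1})=\chi_p(h)f_p(x)$ for $h\in P$. (ii) $f_p$ vanishes on $\mathfrak u_p$.*

*Proof.* (i) Write $\bar x$ for the $W_p\times W_p$ submatrix of $x$. This operation is multiplicative on block upper triangular matrices.

The Lindström–Gessel–Viennot lemma [L, GV] says that, for $s$-element subsets $I,J\subset W_p$, the $(I,J)$ minor of $(1-\bar x)^{-1}=1+\bar x+\bar x^2+\cdots$ is the sum of the weights of the families from $I$ to $J$. These minors are the entries of $\Lambda^s(1-\bar x)^{-1}$. Only full families contribute in degree $N-s$. Hence the part of $\Lambda^s(1-\bar x)^{-1}$ of that degree is $f_p(x)\,\Omega$, where $\Omega$ is the matrix unit in position $(C_i,C_j)$.

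Conjugating $x$ by $h$ conjugates each homogeneous part by $\Lambda^s\bar h$. Since $\bar h$ is block upper triangular with first block $h_i$ and last block $h_j$, both of size $s$,
$$f_p(hxh^{-1})\,\Omega=f_p(x)\,(\Lambda^s\bar h)\,\Omega\,(\Lambda^s\bar h)^{-1}=\chi_p(h)f_p(x)\,\Omega .$$

(ii) Suppose a family has nonzero weight at some $x\in\mathfrak u_p$. Its paths still go strictly to the right after the move, so the bound (1) also holds with the new column heights. The move lowers $C_j$ to height $s-1$. Every other column of height at least $s$ keeps its top $s$ boxes, and the shorter columns are unchanged. The new bound is therefore $N-1$, and the family is not full. ∎

## 3. The wires

Call the $s$ wires through $C_i$ the *$p$-wires*. Rows $s$ and $s+1$ are exchanged only just before columns of height $s$. Therefore:

> $(\ast)$ *From $C_i$ up to the crossing of $p$, the $p$-wires occupy exactly the top $s$ rows.*

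This has three immediate consequences.

- The wire that descends at the crossing of $p$ is a $p$-wire. So $y_p$ exists and lies in $W_p$.
- Every other crossing between $C_i$ and $C_j$ involves either two $p$-wires or none.
- A box of $W_p$ lies on a $p$-wire if and only if it is not a moving box of $p$.

**Lemma 2.** *$f_p(e+\sum_q t_qv_q)=\pm t_p$.*

*Proof.* The available steps are $a\to\sigma(a)$, of weight $1$, and the *switches* $y_q\to z_q$, of weight $t_q$. Take a full family made of such steps. Each of its paths starts in $C_i$ and follows a $p$-wire until it takes a switch or reaches $C_j$. Some switch is used, because $z_p$ is covered but lies on no $p$-wire.

Among the switches used, let $y_q\to z_q$ have the leftmost crossing. It is the first switch on its path, so $y_q$ lies on a $p$-wire. If $q\ne p$, then $z_q$ lies on another $p$-wire. The path starting on that other wire can switch only at a later crossing, so it also passes through $z_q$. This contradicts disjointness.

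Hence $q=p$. Since the crossing of $p$ is the last one before $C_j$, no other switch is used. So the family consists of the $p$-wires, with the descending one diverted into $z_p$. Conversely, this family covers the top $s$ rows of $W_p$, so it is full. Its weight is $\pm t_p$. ∎

**Lemma 3.** *Let $E_{ab}\in\mathfrak m\setminus\mathfrak u_p$. Then $a$ and $b$ lie on different wires. Moreover, either $E_{ab}=v_p$, or $\sigma(a)$ exists and $\sigma(a)<b$.*

*Proof.* Boxes move only to the left, so $b$ must move, say from $C_r$ to $C_{r'}$. Also $a$ must lie in the range of columns $r',\dots,r-1$ both before and after the move. A moving box in this range lies in $C_{r'}$ and leaves the range, so $a$ does not move. Thus $a$ lies on a $p$-wire and $b$ does not.

If the wire of $a$ meets $C_r$, it does so in a non-moving box. That box is above $b$, so $\sigma(a)<b$.

Suppose the wire misses $C_r$. Since $c_r\ge s$, by $(\ast)$ we have $r=j$, and the wire descends at the crossing of $p$. Then $b=z_p$, and either $a=y_p$ or $\sigma(a)\le y_p<b$. ∎

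## 4. Proof of Theorem A

**Part 1.** By Lemmas 1 and 2, the $f_p$ are $P'$-invariant and restrict to coordinates on $e+V$. In particular they are algebraically independent. It remains to show that they generate.

Since $P/P'$ is a torus, $\mathbb C[\mathfrak m]^{P'}$ is spanned by nonzero polynomials $f$ satisfying
$$f(hxh^{-1})=\chi(h)f(x),\qquad \chi(h)=\prod_r(\det h_r)^{\mu_r},\quad\mu_r\in\mathbb Z .$$
Fix such an $f$.

Define $x_0\in\mathfrak m$ like $e$, but with uncrossed wires. Its Jordan blocks are the rows of the diagram. So its centraliser in $GL_n$ has dimension $\sum c_r^2=\dim P-\dim\mathfrak m$. Hence $P.x_0$ is dense in $\mathfrak m$, and $f(x_0)\ne0$.

Scaling all basis vectors in row $s$ by a common factor fixes $x_0$, so $\chi$ is trivial on such scalings. Thus $\sum_{c_r\ge s}\mu_r=0$ for every $s$, and hence $\sum_{c_r=s}\mu_r=0$ for every $s$. This means that $\chi=\prod_p\chi_p^{\nu_p}$ for some integers $\nu_p$.

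The rational function $f/\prod_p f_p^{\nu_p}$ is $P$-invariant, so it is constant. Therefore $f$ restricts on $e+V$ to a nonzero multiple of $\prod_p t_p^{\nu_p}$. As $f$ is a polynomial, all $\nu_p\ge0$. So $f$ is a scalar multiple of a monomial in the $f_p$.

**Part 2.** The first assertion of Lemma 3 gives $e\in\mathfrak u$. By Part 1, $\mathscr N$ is the common zero set of the $f_p$. So Lemma 1 gives $\overline{B.\mathfrak u}\subset\mathscr N$.

**Part 3.** By Lemma 2, the differentials of the $f_p$ at $e$ are linearly independent. By the Jacobian criterion, $\mathscr N$ is smooth of dimension $\dim\mathfrak m-g$ at $e$. Exactly one component $\mathscr C$ therefore passes through $e$. It has that dimension, and it contains the irreducible set $\overline{B.\mathfrak u}$.

We claim that
$$\mathfrak m=\mathfrak u+V+[e,\mathfrak n].\tag{2}$$
We show that each $E_{ab}\in\mathfrak m$ lies in the right side, by descending induction on $b$. If $E_{ab}\notin\mathfrak u+V$, Lemma 3 gives $\sigma(a)<b$. Then $E_{\sigma(a),b}\in\mathfrak n$ and
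$$[e,E_{\sigma(a),b}]=E_{ab}-E_{\sigma(a),\sigma(b)} .$$
The last term is absent if $\sigma(b)$ does not exist. Otherwise it belongs to $\mathfrak m$ and is covered by induction, since $\sigma(b)>b$. This proves (2).

By (2), the map
$$B\times\mathfrak u\times V\to\mathfrak m,\qquad (h,x,v)\mapsto hxh^{-1}+v$$
is a submersion at $(1,e,0)$. So $B.\mathfrak u+V$ is dense in $\mathfrak m$, and $\dim\overline{B.\mathfrak u}\ge\dim\mathfrak m-g$. Hence $\overline{B.\mathfrak u}=\mathscr C$. ∎

**Remark.** The proof of Part 3 applies unchanged to any nonempty set $S$ of pairs. It shows that the closure of $B.\bigcap_{p\in S}\mathfrak u_p$ is the unique component through $e$ of $\{f_p=0: p\in S\}$, and that it has codimension $|S|$.

Each $f_p$ is irreducible, because its factors are again semi-invariants of the connected group $P$. So the case $|S|=1$ gives $\overline{B.\mathfrak u_p}=\{f_p=0\}$. This recovers [FJ2, Prop. 2.6] without Robinson–Schensted theory.

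## 5. Proof of Theorem B

The columns are
$$\{1,2\},\ \{3\},\ \{4\},\ \{5,6\},\ \{7\},\ \{8\},\ \{9,10\},\ \{11\}.$$
Here $\dim\mathfrak m=52$ and $g=6$, so $\dim\mathscr C=46$. Consider the $B$-stable subspace
$$\mathfrak a=\{x\in\mathfrak n:\ x_{a,a+1}=0\text{ for all }a,\quad x_{35}=x_{79}=0\},\qquad\dim\mathfrak a=43 .$$

*Every $x\in\mathfrak u$ is $P$-conjugate into $\mathfrak a$.* By the definition of $\mathfrak u$, the matrix $x$ vanishes in the positions
$$(3,4),\ (4,6),\ (5,7),\ (7,8),\ (8,10),\ (9,11),\ (3,6),\ (7,10).$$
The first six come from the pairs of height $1$, and the last two from the pairs of height $2$. Conjugate $x$ by the permutation matrix of $(5\ 6)(9\ 10)$, which lies in $P$. The result lies in $\mathfrak m$ and satisfies all the equations of $\mathfrak a$ except perhaps $x_{23}=0$. The first block $GL_2\subset P$ changes only the first two matrix rows, and we use it to arrange $x_{23}=0$.

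*The group $B$ has no dense orbit in $\mathfrak a$.* The space $\mathfrak a$ lies in the nilradical for the composition $(2,3,1,3,2)$. Let $F_2$ and $F_3$ be the polynomials of Section 2 for its pairs of heights $2$ and $3$. By Lemma 1, an element of $B$ with diagonal entries $d_1,\dots,d_{11}$ multiplies them by
$$\frac{d_1d_2}{d_{10}d_{11}}\qquad\text{and}\qquad\frac{d_3d_4d_5}{d_7d_8d_9}$$
respectively. On $\mathfrak a$ it multiplies $x_{a,a+2}$ by $d_a/d_{a+2}$. Hence
$$\rho=\frac{F_2\;x_{57}}{F_3\;x_{13}\,x_{24}\,x_{8,10}\,x_{9,11}}$$
is $B$-invariant on $\mathfrak a$ wherever it is defined.

Evaluate $\rho$ at the element of $\mathfrak a$ with entry $t$ on the step $3\to7$, entries $1$ on the steps
$$1\to3\to9\to11,\qquad 2\to4\to6\to8\to10,\qquad 5\to7\to11,$$
and zeros elsewhere. The only full family contributing to $F_3$ consists of $3\to9$, $4\to6\to8$ and $5\to7$. A family contributing to $F_2$ consists of $2\to4\to6\to8\to10$ together with either $1\to3\to9\to11$ or $1\to3\to7\to11$. So $\rho=\pm(1+t)$. Thus $\rho$ is a nonconstant rational invariant, and there is no dense $B$-orbit.

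*The group $P$ has no dense orbit in $\mathscr C$.* Such an orbit would be open in $\mathscr C$, so it would meet $B.\mathfrak u$. It would therefore contain some $x\in\mathfrak a$. But
$$\dim P.x\le\dim B.x+\dim P/B\le42+3<46 .$$

*The component $\mathscr C$ is not an orbital variety closure.* An orbital variety is an irreducible component of $\mathcal O\cap\mathfrak n$, where $\mathcal O$ is a nilpotent orbit. By Spaltenstein's theorem [S], it has dimension $\frac12\dim\mathcal O$. If $\mathscr C$ were the closure of one, we would have $e\in\overline{\mathcal O}$ with $\dim\mathcal O=92$.

The wires that meet boxes are $(2,4,5,8,9)$, $(1,3,10,11)$ and $(6,7)$. So $e$ has Jordan type $(5,4,2)$, with conjugate partition $(3,3,2,2,1)$. Its $GL_{11}$-orbit has dimension $121-27=94>92$, a contradiction. ∎

## 6. Agreement with the definitions of Fittouhi and Joseph

This section is not used in the proofs. It confirms that the theorems concern the same objects as [FJ2].

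**The invariants.** By Jacobi's identity for the minors of an inverse matrix, $f_p$ is, up to sign, the top-degree part of the minor of $1+\bar x$ with rows $W_p\setminus C_j$ and columns $W_p\setminus C_i$. This is the Benlolo–Sanderson invariant of [FJ2, 2.6].

**The subalgebra.** Our move is the column shift of [FJ2, 2.4]. In [FJ2, 2.5], the shifted columns are read from left to right, each in decreasing order, to form a word $w$. Thus $\mathfrak n\cap w(\mathfrak n)$ is spanned by the $E_{ab}$ with $a<b$ and $a$ strictly left of $b$ after the move.

Such $a$ and $b$ cannot come from the same column, since whenever a box moves, the boxes below it move with it. So $\mathfrak n\cap w(\mathfrak n)=\mathfrak u_p$, and $\mathfrak u$ is the algebra $\mathfrak u_{\pi'}$ of [FJ2, 2.8].

**The section.** In [FJ2], $e$ is given by lines labelled $1$ and $V$ by starred lines. Start with uncrossed wires, join consecutive boxes by lines, and star the line entering each $z_p$. This is the initial diagram of [FJ2, 5.3].

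Now insert the crossings in order of increasing height. Just before those of height $s$ are inserted, row $s+1$ is still a straight wire. Let $a\to b$ be one of its lines. Suppose that $\ell\ge1$ starred lines $y_1\to z_1,\dots,y_\ell\to z_\ell$, listed from left to right, end in row $s$ between $a$ and $b$. Inserting their crossings turns these starred lines into switches and replaces $a\to b$ by
$$a\to z_1,\quad y_1\to z_2,\quad\dots,\quad y_{\ell-1}\to z_\ell,\quad y_\ell\to b .$$
The last line inherits the label of $a\to b$, and the others are labelled $1$. At the ends of the row, or if the row is empty, the lines involving a missing $a$ or $b$ are omitted. This is exactly the rule of [FJ2, 5.4.6–5.4.8], so both constructions give the same $e$ and $V$.
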